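# A short proof of the Weyl group action on unbounded $\mathfrak{sl}_3$-laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishibashi and Kano proved that a local rule on the ends of signed $\mathfrak{sl}_3$-webs defines an action of the Weyl group at each puncture, and that it tropicalizes the Goncharov–Shen action. We give a short proof. The rule attaches forks to the web. We slide them away from the puncture by an isotopy until each is absorbed in a triangle, and obtain the new shear coordinates by counting.

## 1. Introduction

The rational unbounded $\mathfrak{sl}_3$-laminations on a marked surface $\Sigma$, introduced in [IK22], are classes of weighted webs whose ends at punctures carry signs. Shear coordinates identify their space $\mathcal L^x(\Sigma,\mathbb Q)$ with the rational tropical points of the moduli space $\mathcal X_{PGL_3,\Sigma}$ of framed local systems. The Weyl group $W(\mathfrak{sl}_3)$ acts birationally on this moduli space by changing the framing at a puncture [FG06, GS18]. The main theorem of [IK24] describes the tropicalized action in terms of webs, and we reprove it here.

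### 1.1. Weyl group action

Write $i^\pm$ and $o^\pm$ for the incoming and outgoing ends with sign $\pm$ at a puncture $p$. To *fork* an end is to make the following replacement.

```
     |              |       stem
     |     -->     / \
     |           - \ / +    legs
     p              p
```

An incoming end thus acquires the legs $o^-,o^+$, and an outgoing end the legs $i^-,i^+$. The local rules of [IK24] are:

$$r_{p,1}\text{ forks every } i^-\text{ and } o^+,\qquad r_{p,2}\text{ forks every } i^+\text{ and } o^-. \tag{1.1}$$

The resulting web may contain patterns forbidden in a lamination. These are removed by an explicit *resolution* (Definition 3.3). Let $\mathbb M_\circ$ be the set of punctures.

**Theorem 1** ([IK24, Theorem 2]; Theorem 4.3 below). *The rules (1.1), followed by resolution, give a well-defined action of $W(\mathfrak{sl}_3)^{\mathbb M_\circ}$ on $\mathcal L^x(\Sigma,\mathbb Q)$. This action is the tropicalization of the Goncharov–Shen action.*

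### 1.2. Relation to the work of Ishibashi–Kano

The theorem and the local rules are due to Ishibashi and Kano. So are the ideas of joining two forbidden ends into an arc and of computing in a punctured digon. Their proof develops a calculus of resolution moves preserving shear coordinates, and uses a classification of the elementary braids in the digon.

We arrange the resolution differently, though it gives the same map on laminations. The comparison with the cluster formula then takes a single isotopy, which rests on one observation: a fork together with the crossings it has passed is always the same tree (Lemma 4.1). Independence of choices and the Coxeter relations follow from this comparison. We use no lemma of [IK24]. The only inputs are the shear coordinates of [IK22] and the mutation sequence of [GS18].

### 1.3. Relation to other works

Drawing a web as two families of disjoint arcs, matched like brackets and with crossings resolved, is Tymoczko's form [Tym12] of the Khovanov–Kuperberg growth algorithm [KK99]. Our picture of the puncture is a cylindrical version of it; see [AKZ25] for another annular growth algorithm. The count in Step 1 of Proposition 4.2 was suggested by the bracket rule of Lascoux–Schützenberger [LS81]. Good positions come from [FS22, DS20], and §3.1 adapts the square removal of Douglas–Sun [DS20].

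### Organization of the paper

Section 2 fixes notation and states the results we quote. Section 3 constructs the resolution. Section 4 carries out the isotopy and proves the theorem.

## 2. Notation

### 2.1. Signed webs

Let $\Sigma$ be a connected marked surface admitting an ideal triangulation without self-folded triangles. Only such triangulations are used. Put $[a]_+=\max(a,0)$.

A *signed web* is an $\mathfrak{sl}_3$-web ending on boundary intervals and punctures, with a sign on each end at a puncture. A *resolvable pair* is a pair $\{i^+,o^-\}$ or $\{i^-,o^+\}$ at one puncture. A web is *admissible* if it has no resolvable pair and no fork whose legs have equal signs.

Laminations are admissible non-elliptic signed webs with positive rational weights, modulo cabling and the moves (E1)–(E4) of [IK22, §2]. After cabling and rescaling we may assume that all weights are $1$. Everything below extends to rational weights by homogeneity.

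We draw $p$ at the bottom of the picture, with the clockwise direction pointing to the right. A *crossing* always stands for an H-shaped web: the two incoming branches meet in a sink, the two outgoing branches meet in a source, and a *rung* joins these vertices. When one strand runs to the right and the other to the left, the rung is vertical. The faces to its left and right then contain both vertices, and the faces above and below contain one each.

We need the following moves.

- **(E3)** Two adjacent ends may be made to cross if they have equal signs and opposite orientations. The same holds if they have equal orientations and signs $+,-$ from left to right.
- **(E4)** If all ends at $p$ are of one kind, a small loop around $p$ crossing them may be added.

The *spiralling diagram* $\mathcal W$ of $W$ is obtained in a small disk $D_p$ around each puncture. There the $+$ ends spiral down to the right and the $-$ ends spiral down to the left.

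Consider a face of $\mathcal W$ that is a disk and touches no boundary marked point. An *opening* of the face is a place where it runs into a puncture or meets $\partial\Sigma$. Its *size*, counted with multiplicities, is

$$\#\{\text{vertices}\}+4\,\#\{\text{openings}\}.$$

We call the face *small* if its size is less than $6$. A face without openings has even size, since sinks and sources alternate.

A signed web is *taut* if it has no resolvable pair and $\mathcal W$ has no small face. A taut web is admissible and non-elliptic, since each remaining forbidden pattern produces a small face.

### 2.2. Shear coordinates

Thicken each edge of a triangulation $\triangle$ to a biangle. The diagram $\mathcal W$ is in *good position* if the following hold.

- Each triangle contains disjoint corner arcs and at most one honeycomb.
- Each biangle contains a ladder. Its strands run from side to side, those with the same direction are disjoint, and any two cross at most once.
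- Near the punctures, the strands are the spiralling ends.

Strands are followed through crossings and stop at honeycombs.

The coordinate $x_T$ of a triangle is the height of its honeycomb, positive for a sink and negative for a source. Let $v$ be an endpoint of an interior edge $E$. Let $T,T'$ be the triangles before and after $E$ in the clockwise order around $v$. Counting only strands directed from $T$ to $T'$, the coordinate on $E$ nearest to $v$ is

$$x_{E,v}=\#\{\text{corner arc at $v$ in $T'$ but not in $T$}\}-\#\{\text{corner arc at $v$ in $T$ but not in $T'$}\}. \tag{2.1}$$

This restates the pictorial rules of [IK22, §3].

**Theorem 2.1** ([IK22, Theorem 3.10, Theorem 1, Proposition 4.13]).

1. *Every lamination has a representative whose spiralling diagram can be isotoped into good position. For a taut representative this is possible for every $\triangle$.*
2. *The shear coordinates are a well-defined bijection from $\mathcal L^x(\Sigma,\mathbb Q)$ onto the rational coordinate vectors. Under a change of $\triangle$ they transform by the tropicalized coordinate change of $\mathcal X_{PGL_3,\Sigma}$.*
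3. *Reversing all arrows of a web, with the signs kept, is the tropicalization of the Dynkin involution.*

We write $\mathsf x(W)$ for the tropical point given by the lamination of $W$.

### 2.3. The Goncharov–Shen action

Let $\rho_{p,s}$ be the tropicalization of the $s$-th simple reflection at $p$. The Dynkin involution conjugates $\rho_{p,1}$ to $\rho_{p,2}$.

Suppose that $\Sigma$ has a marked point other than $p$. Choose $\triangle$ so that exactly two edges $E_1,E_2$ meet $p$, both leading to other marked points. To obtain it, forget $p$, triangulate, and replace an edge by a digon containing $p$. This recipe fails only for the thrice-punctured sphere, the once-punctured digon and the twice-punctured monogon, where such a $\triangle$ is evident.

Let $T_j$ be the triangle preceding $E_j$ clockwise around $p$, with indices modulo $2$. Put $y_j=x_{E_j,p}$ and $t_j=x_{T_j}$. The only arrows of the quiver that meet $y_1$ or $y_2$ are

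$$y_1\to t_1\to y_2\to t_2\to y_1.$$

By [GS18, §§7–8], as recalled in [IK24, Appendix A], the second reflection consists of the mutations at $y_1$ and $y_2$ followed by their transposition. Hence $\rho_{p,2}$ is given by

$$y_j\longmapsto -y_{j+1},\qquad t_j\longmapsto t_j+[y_j]_+-[-y_{j+1}]_+, \tag{2.2}$$

and it fixes all other coordinates.

## 3. Resolution

### 3.1. Taut representatives

**Lemma 3.1.** *Let $\mathcal W$ be in good position.*

1. *Every small face is a square, bounded by two strands between two crossings.*
2. *A face with one opening and two vertices is a strip between two strands, running from a crossing to the opening. A face with two openings and no vertex is a strip between two strands.*

*Proof.* A face in the interior of one triangle or biangle is not small. Cut any other face along the sides of the triangles, obtaining a tree of pieces. Call a piece a *tip* if it meets only one side of its triangle or biangle. A tip in a triangle lies between adjacent legs of a honeycomb and has three vertices. A tip in a biangle is closed off by a rung and has at least two.

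The face has at least two tips and openings in total, and at least three if the tree branches. In each case of the statement, this forces the tree to be a path whose only vertices are the ends of one rung in each tip. ∎

**Lemma 3.2.** *Every lamination has a taut representative.*

*Proof.* Start from a good position. If there is a square, erase its two crossings and let the two strands exchange places between them. This preserves the good position and all coordinates, and creates no crossing.

Only finitely many crossings can be erased. Indeed, lift a crossing deep in a spiral to the universal cover. Its two strands wind away from it in opposite directions. Followed outward, they stop in or leave the star of the puncture through different triangles, so they never meet again. Such a crossing therefore never belongs to a square.

When no square remains, Lemma 3.1 shows that the diagram comes from a taut web. This web represents the same lamination by Theorem 2.1(2). ∎

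### 3.2. Definition of the resolution

**Definition 3.3.** Make the given representative $W$ taut as in Lemma 3.2, and apply the rule $r_{p,s}$ inside $D_p$. Then proceed as follows.

- **(R1)** While there is a resolvable pair, choose one with no other end of these two kinds between its $+$ end and its $-$ end, going to the right. Detach both ends from $p$ and join them along this route. Draw the arc below the forks and below all earlier arcs, crossing the intervening ends.
- **(R2)** While the spiralling diagram has a square face passing between the stem of a fork and a neighbouring unforked end, erase the two sides of the square that join them.

We denote the result by $W'$.

Step (R1) is the usual cyclic matching of brackets, so its outcome does not depend on the order of the choices.

Two symmetries commute with the resolution.

- The *Dynkin involution* reverses all arrows. It exchanges the two rules (1.1).
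- The *mirror* reverses all arrows, all signs and the orientation of $\Sigma$, so the spirals stay in place. It exchanges $i^+\leftrightarrow o^-$ and $o^+\leftrightarrow i^-$, and preserves the rule $r_{p,2}$.

A taut web cannot have both $i^+$ and $o^-$ at $p$. We therefore assume until §4.3 that

$$s=2\quad\text{and}\quad W\text{ has no end }o^-\text{ at }p. \tag{3.1}$$

If there is no end $i^+$ either, the rule changes nothing. Otherwise there are two cases.

- **Case 1.** The ends at $p$ are of the kinds $i^+$ and $i^-$, and both occur.
- **Case 2.** The ends at $p$ are of the kind $i^+$ and possibly $o^+$.

**Lemma 3.4.** *The resolution terminates, and $W'$ is taut. Moreover, $W'$ is obtained without (R2) from some taut representative of the same lamination.*

*Proof.* Let $\mathcal V$ be the spiralling diagram after (R1). Inside $D_p$, the left legs of the forks spiral into $p$. They cross the arcs from (R1) and the remaining ends $o^+$, and there are no other crossings. Read from left to right, *the left leg rises at every crossing*. Hence no two strands bound a bigon in $D_p$. A face inside $D_p$ has a rung or an opening at each horizontal extremity, so it is not small.

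A *gap* is an arc of $\partial D_p$ between consecutive ends of $W$. In both $\mathcal W$ and $\mathcal V$, every end is connected to $p$ inside $D_p$, so different gaps lie above different regions of $D_p$. The faces of $\mathcal W$ and $\mathcal V$ that leave $D_p$ thus correspond, and differ only in these regions. We compare the contributions of the regions to the size.

*Case 1.*

| gap | $i^+i^-$ | $i^+i^+$ or $i^-i^-$ | $i^-i^+$ |
|---|---|---|---|
| $\mathcal W$ | $1$ | $3$ | $5$ |
| $\mathcal V$ | $1$ | $\ge3$ | $\ge5$ |

The first row is read from the grid of spirals. For the second, an open region contributes at least $4$. A closed one contributes an odd number, since it lies between two incoming ends. This number is $1$ only for $i^+i^-$, where the right leg is joined to the next end.

The region under $i^-i^+$ contains the vertex of the fork and extends to the left, between the $i^-$ strand and the left leg. It terminates in an opening or a rung. If it had only three vertices and no opening, these two strands would cross with the left leg descending, which does not happen. So it contributes at least $5$.

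No face shrinks. Hence the web is already taut, and (R2) does not occur.

*Case 2.* There is no resolvable pair, and the two grids give:

| gap | $o^+i^+$ | $i^+i^+$ or $o^+o^+$ | $i^+o^+$ |
|---|---|---|---|
| $\mathcal W$ | $4$ | $4$ | $4$ |
| $\mathcal V$ | $2$ | $3$ | $4$ |

Since $W$ is taut, parity shows that a small face of $\mathcal V$ is a square. It comes from a face of $\mathcal W$ of one of two types:

- (α) a face with two vertices and one opening, at a gap $o^+i^+$;
- (β) a face with no vertex and two openings, both at gaps $o^+i^+$.

Put $\mathcal W$ in good position. By Lemma 3.1, these faces are strips between two strands. Exchange the two strands, erasing in type (α) the crossing at the far end of the strip. This preserves the good position and the coordinates. It creates no square, since every face whose size changes has an opening at $p$. So it gives another taut representative.

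Applying the local rule to this representative has exactly the effect of (R2) on $\mathcal V$. The erasure turns the crossing of the $o^+$ end with the left leg into a fork, and the old fork into an $o^+$ end.

It remains to prove termination. Each operation (α) erases a crossing between a strand with an end $i^+$ at $p$ and a strand with an end $o^+$ at $p$. There are finitely many such crossings. Indeed, if two such strands spiral into another common puncture, they have opposite orientations there, hence equal signs, and their spirals are disjoint. Between operations (α), the operations (β) merely sort finite families of parallel arcs. ∎

### 3.3. Shrinking the disk

Cutting $\mathcal W$ along a smaller circle around $p$ gives a signed web $W_1$ with the same spiralling diagram.

**Lemma 3.5.** *The webs obtained from $W$ and $W_1$ by the local rule and (R1) are equivalent.*

*Proof.* In Case 2, $W_1$ is isotopic to $W$. In Case 1, we may assume that $W_1$ arises by crossing one adjacent pair $i^+i^-$.

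In $W'$, this pair becomes a sink with one end $\ell$ of kind $o^-$. In $W_1'$, the same sink is the upper vertex of the new crossing. The lower vertex and the fork attached to it form a rung. This rung is a crossing of $\ell$ with a short strand, which has an end $i^-$ to the left of $\ell$ and an end $o^+$ to its right. These two ends now take part in the matching (R1). There are four possibilities.

- An arc of (R1) crosses $\ell$ in $W'$. The new ends are matched with the ends of the innermost such arc, and $W_1'=W'$.
- No arc crosses $\ell$, and $W'$ has an end $o^+$. The nearest one on the left is moved to the right across some ends $o^-$, which is (E3).
- No arc crosses $\ell$, and $W'$ has an end $i^-$. The nearest one on the right is moved to the left across some ends $o^-$, which is (E3).
- All ends of $W'$ at $p$ are $o^-$ and no arc crosses $\ell$. The new ends are matched with each other around $p$, which is (E4). ∎

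## 4. Sliding the forks

### 4.1. Combs

Call a strand an *R-strand* or an *L-strand* according as it is directed to the right or to the left. The ends $i^+,o^-$ are R-strands, and the ends $o^+,i^-$ are L-strands.

The *comb* $M_k$ is a vertical path of $k+1$ sinks alternating with $k$ sources. Each sink has a leg on the right and each source has a leg on the left. Each end of the path has a further leg on the left. Here is $M_2$, with `o` a sink and `*` a source:

```
   R -->-- o --<-- L
           |
   L --<-- *
           |
           o --<-- L
           |
   L --<-- *
           |
   R -->-- o --<-- L
```

We call the two R-strands the *upper* and *lower* strands of the comb. A fork on an end $i^+$ is $M_0$. Its upper strand is the stem and its lower strand is the left leg.

**Lemma 4.1.**

1. *For any choice of a sink, $M_k$ consists of $k$ crossings followed by a fork at that sink. The upper strand descends across the L-strands above it, and the lower strand rises across those below it.*
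2. *If a crossing immediately to the left of $M_k$ involves its upper or lower strand, then the two either form $M_{k+1}$ or bound a square face.*

*Proof.* For (1), pair off the other $2k$ vertices along the path into rungs.

For (2), suppose first that the L-strand of the crossing is not a leg of $M_k$. Then the rung extends the path by a source and a sink. Otherwise the rung joins the left legs of the first two or the last two vertices of the path, and closes a square. ∎

### 4.2. The isotopy

**Proposition 4.2.** *Suppose that $\Sigma$ has at least two marked points and that $W$ is taut and satisfies (3.1). Then $\mathsf x(W')=\rho_{p,2}\,\mathsf x(W)$.*

*Proof.* By Lemma 3.4, we may assume that (R2) is not needed. Put $\mathcal W$ in good position for the triangulation of §2.3. Draw $T_1,T_2$ and the two biangles between them as a horizontally periodic strip above $p$. Each triangle has a left, a right and a top side.

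**Step 1: where the ends $i^+$ come from.** In each triangle, the R-strands that are corner arcs at $p$ form a stack. R-strands do not cross each other. So by (2.1), on passing from $T_j$ to $T_{j+1}$ the stack gains $y_j$ arcs on top if $y_j\ge0$, and loses its top $-y_j$ arcs otherwise.

A full turn to the right thus lowers a surviving arc by $y_1+y_2$ places. If this sum were negative, some R-strand would spiral into $p$ toward the left and give an end $o^-$. Hence $y_1+y_2\ge0$.

The ends $i^+$ are the strands that join the stack and never leave it. Of the $[y_j]_+$ strands that join it from $T_j$, exactly $[-y_{j+1}]_+$ leave at the next edge. The others never leave, because $y_1+y_2\ge 0$. Therefore

$$u_j=[y_j]_+-[-y_{j+1}]_+ \tag{4.1}$$

ends $i^+$ come from $T_j$, and $u_1+u_2=y_1+y_2$.

**Step 2: sliding.** By Lemma 3.5, we may shrink $D_p$ until it meets the triangles only among their corner arcs at $p$. Let $\mathcal V$ be the spiralling diagram of $W'$. It agrees with $\mathcal W$ outside $D_p$, and it has no square by Lemma 3.4.

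Slide the crossings and forks in $D_p$ along the strands into the two biangles. The triangles are now as in a good position, while the biangles contain crossings and finitely many combs. The upper strand of each comb is one of the original strands $i^+$. The lower strand, followed to the left, is always a corner arc at $p$.

Take the leftmost comb in a biangle and move it to the left. A crossing that involves neither of its R-strands is disjoint from it and can be passed. By Lemma 4.1(2), each of the finitely many other crossings is absorbed into the comb, since $\mathcal V$ has no square. So a comb $M_k$ arrives at the right side of a triangle $T$.

If its upper strand is a corner arc at $p$ in $T$, then so are all its left legs, and we carry it through $T$ into the next biangle. Otherwise we absorb it into $T$ as in Step 3. Repeat this procedure. By Step 1 it terminates, with $u_j$ combs absorbed into $T_j$.

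**Step 3: absorbing a comb.** Draw a honeycomb of height $n$ as a row of $n$ tripods with stems ending on the top side. The right leg of each tripod crosses the left legs of all later ones. The right legs are R-strands for a source honeycomb and L-strands for a sink honeycomb.

Only L-strands separate the two R-strands of the comb. So its upper strand is the lowest R-strand on the right side of $T$ that is not a corner arc at $p$.

(a) *$T$ has a source honeycomb of height $n\ge1$.* The upper strand is the right leg of the first tripod. Its $n-1$ crossings extend the comb to $M_{k+n-1}$. Together with the vertex of that tripod, the path now splits into $k+n$ rungs. They are crossings at which the lower strand rises, before it leaves $T$ through the stem of the tripod.

Push these crossings out through the left side of $T$. What remains is a source honeycomb of height $n-1$, and the lower strand has become a corner arc at the upper left corner.

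(b) *$T$ has a sink honeycomb of height $n\ge0$.* The upper strand is a corner arc at the upper right corner. By Lemma 4.1(1), let it descend across the corner arcs beneath it at that corner, and push these crossings out through the top side.

The lower strand rises across the remaining L-strands, which are corner arcs at $p$ and the $n$ right legs of the honeycomb. Push its crossings with the corner arcs out through the left side. The fork is now one more tripod at the right end of the row, so we obtain a sink honeycomb of height $n+1$.

In both cases $T$ is again as in a good position, and:

- (i) $x_T$ increases by $1$.
- (ii) Among the R-strands that are not corner arcs at $p$, there is one fewer on the right side of $T$ and one more on the left side.
- (iii) At the two upper corners, the only corner arcs created or removed are R-strands, and these turn counterclockwise around their corner.

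**Step 4: reading the coordinates.** Once all combs are absorbed, the biangles contain only crossings of oppositely directed strands. If two strands crossed twice in a biangle, an innermost bigon would be a square face. Hence $\mathcal V$ is in good position.

Strands crossing a biangle in the same direction keep their order. So (2.1) is the number of clockwise corner arcs at $v$ in $T'$ minus the number in $T$, where the same strands close to $v$ are omitted from both counts. Our isotopy leaves small neighbourhoods of the upper corners untouched. By (iii), every coordinate other than $y_j,t_j$ is therefore unchanged.

Similarly, consider the R-strands that are not corner arcs at $p$, omitting those close to the upper endpoint of $E_j$. By (2.1), $y_j$ is their number on the right side of $T_j$ minus their number on the left side of $T_{j+1}$. Thus (i), (ii) and (4.1) give

$$y_j'=y_j-u_j-u_{j+1}=-y_{j+1},\qquad t_j'=t_j+u_j=t_j+[y_j]_+-[-y_{j+1}]_+ .$$

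This is (2.2). ∎

### 4.3. Proof of the main theorem

**Theorem 4.3.** *Let $W$ represent a lamination on $\Sigma$, let $p$ be a puncture, and let $s\in\{1,2\}$. For all choices in Definition 3.3, the web $W'$ is admissible and non-elliptic, and*

$$\mathsf x(W')=\rho_{p,s}\,\mathsf x(W). \tag{4.2}$$

*Consequently, the maps $r_{p,s}\colon[W]\mapsto[W']$ are well defined and generate an action of $W(\mathfrak{sl}_3)^{\mathbb M_\circ}$, which is the tropicalized Goncharov–Shen action.*

*Proof.* The first assertion follows from Lemma 3.4 and the two symmetries.

Suppose that $\Sigma$ has at least two marked points. Proposition 4.2 gives (4.2) under the assumption (3.1). By (2.1), the mirror negates all shear coordinates. It also exchanges the triangles before and after each $E_j$, so in the notation of §2.3 it acts by

$$(y_1,y_2,t_1,t_2)\longmapsto(-y_1,-y_2,-t_2,-t_1).$$

This map commutes with (2.2). Hence (4.2) holds for $s=2$ and every $W$. The case $s=1$ follows by the Dynkin involution and Theorem 2.1(3).

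It remains to treat a closed surface with the single puncture $p$. Its genus is positive, so it has a connected unbranched double cover, with two punctures $p_1,p_2$. By Lemma 3.4, we may assume that $W$ is taut and that (R2) is not needed.

The lift of $W'$ is obtained from the lift of $W$ by applying the rule and (R1) at $p_1$ and then at $p_2$. The intermediate web is taut. Indeed, by the tables in Lemma 3.4, its faces are at least as large as those in the lift of $W$ in Case 1, or of $W'$ in Case 2. So the case already proved applies at both punctures.

For the lifted triangulation, lifting a lamination repeats its shear coordinates. Pulling back a framed local system likewise repeats its coordinates, and turns the reflection at $p$ into the product of the reflections at $p_1$ and $p_2$. Thus (4.2) descends to $\Sigma$.

Finally, $\mathsf x$ is a bijection, so (4.2) shows that $[W']$ depends only on $[W]$. The maps $\rho_{p,s}$ satisfy the Coxeter relations and commute for different punctures, since the birational maps they tropicalize do. The same therefore holds for the maps $r_{p,s}$. ∎

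## References

[AKZ25] R. Akhmechet, M. Khovanov and M. Zhang, *Annular $SL(2)$ and $SL(3)$ web algebras*, arXiv:2508.05605.

[DS20] D. C. Douglas and Z. Sun, *Tropical Fock–Goncharov coordinates for $SL_3$-webs on surfaces I: construction*, arXiv:2011.01768.

[FG06] V. V. Fock and A. B. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. Inst. Hautes Études Sci. **103** (2006), 1–211.

[FS22] C. Frohman and A. S. Sikora, *$SU(3)$-skein algebras and webs on surfaces*, Math. Z. **300** (2022), 33–56.

[GS18] A. B. Goncharov and L. Shen, *Donaldson–Thomas transformations of moduli spaces of $G$-local systems*, Adv. Math. **327** (2018), 225–348.

[IK22] T. Ishibashi and S. Kano, *Unbounded $\mathfrak{sl}_3$-laminations and their shear coordinates*, Algebr. Geom. Topol. **25** (2025), 1433–1500; arXiv:2204.08947.

[IK24] T. Ishibashi and S. Kano, *Unbounded $\mathfrak{sl}_3$-laminations around punctures*, arXiv:2404.18236.

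[KK99] M. Khovanov and G. Kuperberg, *Web bases for $\mathfrak{sl}(3)$ are not dual canonical*, Pacific J. Math. **188** (1999), 129–153.

[LS81] A. Lascoux and M.-P. Schützenberger, *Le monoïde plaxique*, Quad. Ricerca Sci. **109** (1981), 129–156.

[Tym12] J. Tymoczko, *A simple bijection between standard $3\times n$ tableaux and irreducible webs for $\mathfrak{sl}_3$*, J. Algebraic Combin. **35** (2012), 611–632.
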